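\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\NN}{\N^{\N}}
\newcommand{\PN}{P(\N)}
\newcommand{\BX}{\operatorname{B}(X)}
\newcommand{\CX}{\operatorname{C}(X)}
\newcommand{\partlims}{\operatorname{partlims}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sbst}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\rest}{{\restriction}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\sgg}{\mathsf{S}_1(\Gamma,\Gamma)}
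\newcommand{\OG}{\binom{\Omega}{\Gamma}}
\newcommand{\OL}{\binom{\Omega}{\mathrm{L}}}
\newcommand{\LG}{\binom{\mathrm{L}}{\Gamma}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cnv}[thm]{Convention}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\title[Pointwise convergence along filters]{Pointwise convergence along filters:\\
The Orenshtein--Tsaban Theorem and Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\BX$ be the space of Borel real-valued functions on a topological space $X$, with the
topology of pointwise convergence. Orenshtein and Tsaban proved that if iterated limits of
partial functions determine the closures of countable sets in $\BX$, then so do single limits
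of sequences. We prove that iterated limits may be replaced by limits along arbitrary Borel
filters whose dual ideals are not Kat\v{e}tov above $\mathcal{ED}_{\mathrm{fin}}$.
This is optimal: Under the Continuum Hypothesis, the theorem fails for every other Borel filter,
and it also fails if the Pytkeev property of countable subspaces is assumed instead.

For continuous functions, assuming $\fp=\fc$, we construct two $\gamma$-sets whose union is
a $\delta$-set but not a $\gamma$-set. This strengthens the Bardyla--\v{S}upina--Zdomskyy
solution of the Gerlits--Nagy Problem. It follows that a conjecture of Orenshtein and Tsaban,
and their problem on finite unions, are independent of ZFC for sets of reals.
\end{abstract}

\maketitle

\section{Introduction and basic results}

Let $X$ be a nonempty topological space. The families $\CX$ and $\BX$, of continuous and of Borel
real-valued functions on $X$, are viewed as subspaces of the product $\R^X$. A space is
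\emph{countably Fr\'echet--Urysohn} if, whenever $A$ is countable and $f\in\cl{A}$, some sequence
in $A$ converges to $f$. Throughout, $\N=\{0,1,\dots\}$, \emph{almost all} means all but finitely
many, and $\PN$ is identified with the Cantor set.

The \emph{partial limit} of partial functions $f_n\colon X\to\R$ is defined at those $x$ where
$f_n(x)$ is eventually defined and converges, and its value there is $\lim_nf_n(x)$.
Let $\partlims(A)$ be the closure of $A$ under this operation. The following theorem solved a
problem of Miller.

\begin{thm}[Orenshtein--Tsaban {\cite[Theorem 2.1]{OT}}]\label{OTthm}
If $\cl{A}\sbst\partlims(A)$ for all countable $A\sbst\BX$, then $\BX$ is countably
Fr\'echet--Urysohn.
\end{thm}

The corresponding question for $\CX$ is the Gerlits--Nagy Problem \cite{GN}.
Bardyla, \v{S}upina, and Zdomskyy \cite{BSZ} answered it in the negative, assuming $\fp=\fc$.
They also distinguished, for spaces $\CX$, many versions of the Fr\'echet--Urysohn property
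in which sequences converge along filters (see also \cite{BF}). We determine which of these
versions collapse for $\BX$.

Our filters are proper filters on countable sets, and need not be free. A filter on $D$ is
\emph{Borel} if it is a Borel subset of $P(D)$. A function $f$ is an \emph{$\cF$-limit of
elements of $A$} if there are $f_d\in A$, $d\in D$, such that
$\{d : |f_d(x)-f(x)|<\epsilon\}\in\cF$ for all $x\in X$ and $\epsilon>0$.

\begin{defn}
Let $\cF$ be a filter on $D$. A map $\varphi$ from $D$ to a countable set $M$
\emph{escapes along $\cF$} if $D\sm\varphi^{-1}(m)\in\cF$ for all $m\in M$.
The filter $\cF$ is \emph{tame} if, for each such map, there are infinite sets
$a_0,a_1,\ldots\sbst M$ such that for each $B\in\cF$, the set $\varphi[B]$ contains some $a_k$.
\end{defn}

The cofinite filter is tame. So is the image $\{B : \psi^{-1}[B]\in\cF\}$ of a tame filter $\cF$
under any map $\psi$, and this image is Borel when $\cF$ is. By a theorem of Hru\v{s}\'ak,
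Meza-Alc\'antara, and Minami, a Borel filter is tame exactly when its dual ideal is not
Kat\v{e}tov above the ideal $\mathcal{ED}_{\mathrm{fin}}$ (Lemma \ref{HMM}).
Our main result is the following.

\begin{thm}\label{main}
Let $X$ be a topological space. Assume that for each countable $A\sbst\BX$ and each $f\in\cl{A}$,
there is a tame Borel filter $\cF$ such that $f$ is an $\cF$-limit of elements of $A$.
Then $\BX$ is countably Fr\'echet--Urysohn.
\end{thm}

Theorem \ref{OTthm} is a special case, by the next lemma. The sums of filters used in its proof
go back to Kat\v{e}tov, and are applied to iterated limits in \cite{BSZ}.

\begin{lem}
Each $f\in\partlims(A)$ is, on its domain, a limit of elements of $A$ along a tame Borel filter.
\end{lem}
\begin{proof}
For $f\in A$, use the filter on a singleton. Let $f$ be the partial limit of functions $f_k$ for
which the assertion holds, with filters $\cF_k$ on disjoint sets $D_k$. On its domain, $f$ is a
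limit of elements of $A$ along the Borel filter
$$\cF=\Bigl\{B\sbst\bigcup_kD_k : B\cap D_k\in\cF_k\text{ for almost all }k\Bigr\}.$$
Let $\varphi$ escape along $\cF$. If $\varphi\rest D_k$ escapes along $\cF_k$ for infinitely
many $k$, collect the witnesses to tameness for all these $k$. Otherwise, for almost all $k$
there is $m_k$ such that $\varphi^{-1}(m_k)$ meets all members of $\cF_k$. As $\varphi$ escapes
along $\cF$, no value occurs infinitely often in the sequence $(m_k)$. For each $B\in\cF$, the
set $\varphi[B]$ contains one of the infinite sets $\{m_k : k\ge j\}$. Thus, $\cF$ is tame.
\end{proof}

Tame limits are strictly more general than iterated partial limits.

\begin{exam}
Let $\cF$ be the Borel filter on $\Q$ generated by the dense open sets. A map escaping along $\cF$
has nowhere dense fibers, so it sends each rational interval to an infinite set. As each member of
$\cF$ contains an interval, $\cF$ is tame. Take a dense open $G\sbst\R$ of measure at most $1/2$,
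and let $A$ consist of the characteristic functions of the sets $q+G$, $q\in\Q$, restricted to
$[0,1]$. The constant function $\one$ is their $\cF$-limit. By Fatou's Lemma, each member of
$\partlims(A)$ takes the value $1$ on a set of measure at most $1/2$. Thus,
$\one\notin\partlims(A)$.
\end{exam}

Theorem \ref{main} is proved in Section \ref{sec:main}. In Section \ref{sec:wild} we show that
under the Continuum Hypothesis (CH), no further Borel filter can be admitted. In Section
\ref{sec:pyt} we show that the word ``Borel'' cannot be omitted either.
Section \ref{sec:cont} deals with continuous functions, and settles Conjecture 5.3 and
Problem 5.4 of \cite{OT} for sets of reals.

\section{Borel functions (tame limits)}\label{sec:main}

The proof of Theorem \ref{main} has four steps. We use indexed covers, in a form that keeps track
of the accuracy of approximations.

\begin{cnv}
A \emph{graded cover} of $X$ is a countable family $(U_d)_{d\in D}$ of Borel sets, with a
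\emph{level} function $\ell\colon D\to\N$, such that each finite subset of $X$ is contained in sets
$U_d$ of arbitrarily large level. We write $b(x)=\{d : x\in U_d\}$. For countable $A\sbst\BX$ and
$f\in\cl{A}$, the \emph{graded cover associated to $A$ and $f$} is given by
$$D=A\times\N,\qquad U_{g,n}=\{x : |g(x)-f(x)|<2^{-n}\},\qquad \ell(g,n)=n.$$
We fix a partition of $\N$ into consecutive intervals $J_1,J_2,\dots$ with $|J_n|=n$.
\end{cnv}

\subsubsection*{Step 1: Local to global}
As in \cite{GN,OT}, we begin by passing to characteristic functions.

\begin{lem}\label{l2g}
Under the hypothesis of Theorem \ref{main}, $X$ has the following property.
\begin{itemize}
\item[(T)] For each graded cover of $X$, there is a tame Borel filter $\cG$ on $D$ containing
all sets $b(x)$, $x\in X$, and all sets $\{d : \ell(d)\ge m\}$, $m\in\N$.
\end{itemize}
\end{lem}
\begin{proof}
Let $f_d=\chi_{U_d}+2^{-\ell(d)-1}$. Then $\one\in\cl{\{f_d : d\in D\}}$, so there are a tame Borel
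filter $\cF$ and a map $\psi$ into $D$ such that $\one$ is the $\cF$-limit of the functions
$f_{\psi(i)}$. Let $\cG$ be the image of $\cF$ under $\psi$. It remains to note that
$|f_d(x)-1|<2^{-m-1}$ implies $x\in U_d$ and $\ell(d)>m$.
\end{proof}

\emph{In Steps 2--4, we assume that $X$ satisfies} (T).
If all levels of a graded cover are finite, the identity map of $D$ escapes along $\cG$.
This gives the following.

\begin{lem}\label{finlev}
If a graded cover of $X$ has only finitely many indices on each level, then there are infinite
sets $D_0,D_1,\ldots\sbst D$ such that each $b(x)$ contains some $D_k$.\qed
\end{lem}

\subsubsection*{Step 2: Boundedness}
A set $Z\sbst\NN$ is \emph{bounded} if there is $g\in\NN$ such that each $z\in Z$ satisfies
$z(n)\le g(n)$ for almost all $n$. A nonempty tree $T\sbst\N^{<\N}$ is \emph{superperfect} if each
node extends to one with infinitely many immediate successors. By a theorem of Kechris
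\cite{Ke77}, every unbounded analytic subset of $\NN$ contains all branches of some superperfect
tree.

\begin{prop}\label{bdd}
For each Borel map $\Psi\colon X\to\NN$, the set $\Psi[X]$ is bounded.
\end{prop}
\begin{proof}
Let $D=\{(n,S) : S\sbst\N^n,\ |S|\le n\}$. The sets $U_{n,S}=\{x : \Psi(x)\rest n\in S\}$, with
$\ell(n,S)=n$, form a graded cover. (Similar covers are used in \cite{GN,OT}.)
Take $\cG$ as in (T). For $z\in\NN$, let $B_z=\{(n,S)\in D : z\rest n\in S\}$. The set
$Z=\{z : B_z\in\cG\}$ is Borel and contains $\Psi[X]$. Assume that $Z$ is unbounded, and take a
superperfect tree $T$ whose branches are in $Z$.

Each node of $T$ has infinitely many extensions in $T\cap\N^n$, for almost all $n$. Hence there
are finite sets $T_n\sbst T\cap\N^n$ such that each node of $T$ has more than $n$ extensions in
$T_n$, for almost all $n$. Define $\varphi(n,S)=(n,S\cap T_n)$. The range of $\varphi$ has
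finitely many elements on each level, so $\varphi$ escapes along $\cG$. Let $a_0,a_1,\dots$ be
infinite subsets of this range, witnessing tameness.

Let $s_0$ be the root of $T$. Given $s_k$, choose $(n_k,S_k)\in a_k$ with $n_k$ so large that
$s_k$ has more than $n_k$ proper extensions in $T_{n_k}$. Let $s_{k+1}$ be one of them that is not
in $S_k$. Then $z=\bigcup_ks_k\in Z$. If $(n_k,S)\in B_z$, then $s_{k+1}\in S\cap T_{n_k}$, and so
$S\cap T_{n_k}\neq S_k$. Thus, $(n_k,S_k)\notin\varphi[B_z]$ for all $k$. As $B_z\in\cG$, this
contradicts the choice of the sets $a_k$.
\end{proof}

\subsubsection*{Step 3: Guessing}
The next argument adapts Miller's proof that the Pytkeev property of $\CX$ implies strong measure
zero \cite{ST}.

\begin{prop}\label{guess}
Let $M_0,M_1,\dots$ be nonempty finite sets, and $\Psi\colon X\to\prod_iM_i$ be Borel.
There is $h\in\prod_iM_i$ that agrees infinitely often with each $\Psi(x)$.
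\end{prop}
\begin{proof}
For $S\sbst\prod_{i\in J_n}M_i$ with $|S|\le n$, put the set $\{x : \Psi(x)\rest J_n\in S\}$ on
level $n$, with index $(n,S)$. Let $D_0,D_1,\dots$ be given by Lemma \ref{finlev}. Select
infinitely many indices from each $D_k$, so that no two selected indices have the same level.
For each selected $(n,S)$, define $h$ on $J_n$ so that it agrees with each member of $S$ at some
point. This is possible since $|S|\le|J_n|$. Define $h$ arbitrarily elsewhere. If $D_k\sbst b(x)$,
then $h$ agrees with $\Psi(x)$ somewhere in $J_n$, for each $(n,S)$ selected from $D_k$.
\end{proof}

\subsubsection*{Step 4: Global to local}
Lemma \ref{finlev} provides countably many sequences, each converging on a part of $X$.
To merge them, we arrange that the lemma can be applied again inside each of them.

\begin{prop}\label{gamma}
For each graded cover of $X$, there are $d_0,d_1,\ldots\in D$ with $\ell(d_j)\ge j$, such that
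each $x\in X$ is in $U_{d_j}$ for almost all $j$.
\end{prop}
\begin{proof}
Take $\cG$ as in (T). There are a closed $C\sbst\NN$ and a continuous bijection
$\theta\colon C\to\cG$, and $\theta^{-1}$ is Borel \cite[13.7, 15.2]{Ke95}. By Proposition
\ref{bdd}, the set $\{\theta^{-1}(b(x)) : x\in X\}$ is bounded. Thus, some $\sigma$-compact subset
of $\cG$ contains all sets $b(x)$. Add to it the sets $\{d : \ell(d)\ge m\}$, and close under
finite intersections. We obtain a family $\cH=\bigcup_mK_m\sbst\cG$, where
$K_0\sbst K_1\sbst\cdots$ are compact. Call $a\sbst D$ \emph{positive} if it meets every member of
$\cH$. The set $D$ is positive, and $\ell$ is unbounded on each positive set.

We claim that each positive set $a$ has positive subsets $a_0,a_1,\dots$ such that each $b(x)$
contains some $a_k$. By compactness of $K_m\times K_m$, there is a finite $e_m\sbst a$ that meets
$y\cap y'$ for all $y,y'\in K_m$. Consider the pairs $(m,s)$ such that $s\sbst e_m$ and $s$ meets
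every member of $K_m$. Give $(m,s)$ level $m$, and let $V_{m,s}=\{x : s\sbst b(x)\}$.
If $E\sbst X$ is finite and nonempty, then $y=\bigcap_{x\in E}b(x)$ is in $K_m$ for almost all $m$.
For these $m$, $(m,e_m\cap y)$ is one of our pairs, and $E\sbst V_{m,e_m\cap y}$. We therefore have
a graded cover with finite levels. Take $D_0,D_1,\dots$ as in Lemma \ref{finlev}, and let
$a_k=\bigcup\{s : (m,s)\in D_k\}$. Since $D_k$ meets infinitely many levels, $a_k$ is positive.
This proves the claim.

Starting with $a_\emptyset=D$, use the claim to choose positive sets $a_\sigma$,
$\sigma\in\N^{<\N}$, such that $a_{\sigma^\frown k}\sbst a_\sigma$ and the number
$$y_x(\sigma)=\min\{k : a_{\sigma^\frown k}\sbst b(x)\}$$
is defined for all $x$ and $\sigma$. We find a suitable branch as in the analysis of the
Rothberger game \cite{Paw}. The map $x\mapsto y_x$ is Borel. By Proposition \ref{bdd}, there is
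$g\colon\N^{<\N}\to\N$ such that for each $x$, $y_x(\sigma)\le g(\sigma)$ for almost all $\sigma$.
The set $T_n=\{\sigma\in\N^n : (\forall i<n)\ \sigma(i)\le g(\sigma\rest i)\}$ is finite.
Apply Proposition \ref{guess} to
$$M_n=\prod_{\sigma\in T_n}\{0,\dots,g(\sigma)\},\qquad \Psi(x)(n)=\min(y_x,g)\rest T_n,$$
to obtain $h$. Define $z\in\NN$ recursively by $z(n)=h(n)(z\rest n)$; inductively,
$z\rest n\in T_n$. For each $x$, there is $n$ with $h(n)=\Psi(x)(n)$ and
$y_x(z\rest n)\le g(z\rest n)$. Then $z(n)=y_x(z\rest n)$, and so $a_{z\rest j}\sbst b(x)$ for all
$j>n$. Choose $d_j\in a_{z\rest j}$ with $\ell(d_j)\ge j$.
\end{proof}

Apply Proposition \ref{gamma} to the graded cover associated to $A$ and $f$, and write
$d_j=(g_j,n_j)$. Then $g_j\to f$ pointwise. Theorem \ref{main} is proved.

\medskip
The Baire class 1 version of Theorem \ref{OTthm} extends in the same way.

\begin{cor}
Let $X$ be perfectly normal. If the hypothesis of Theorem \ref{main} holds with the space of Baire
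class $1$ functions in place of $\BX$, then $\BX$ is countably Fr\'echet--Urysohn.
\end{cor}
\begin{proof}
Characteristic functions of $\Delta^0_2$ sets are of Baire class 1 \cite[Lemma 3.2]{OT}.
Thus, Step 1 gives (T) for graded covers by $\Delta^0_2$ sets, and Step 2 applies to maps whose
coordinates have $\Delta^0_2$ fibers. In particular, for closed covers $\{C^n_m : m\in\N\}$ of $X$,
the map $\Psi(x)(n)=\min\{m : x\in C^n_m\}$ has bounded range. In a perfectly normal space, this
property implies that all Borel sets are $\Delta^0_2$ (\cite{BRR,CBC}; see \cite[Section 3]{OT}).
Hence (T) holds in full, and Steps 2--4 apply.
\end{proof}

\section{The remaining Borel filters (optimality)}\label{sec:wild}

Let $\cE$ be the filter of all $B\sbst\N$ with $\sup_n|J_n\sm B|<\infty$. Its dual ideal is
$\mathcal{ED}_{\mathrm{fin}}$. Hru\v{s}\'ak, Meza-Alc\'antara, and Minami \cite{HMM} proved the
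following dichotomy, stated here for filters: For each free Borel filter on $\N$, either there are
countably many infinite sets such that each member of the filter contains one of them, or some
finite-to-one image of the filter contains $\cE$.

\begin{lem}\label{HMM}
A Borel filter is not tame if and only if one of its images contains $\cE$.
\end{lem}
\begin{proof}
If $\varphi$ witnesses that $\cF$ is not tame, apply the dichotomy to the image of $\cF$ under
$\varphi$. Conversely, given infinite sets $a_k\sbst\N$, choose one point from each, in distinct
intervals $J_n$. The complement of the chosen set is in $\cE$, and contains no $a_k$. Thus, no
filter on $\N$ containing $\cE$ is tame.
\end{proof}

\begin{thm}[CH]\label{wild}
There is $X\sbst\R$ such that $\BX$ is not countably Fr\'echet--Urysohn, but for every Borel filter
$\cF$ that is not tame, each point in the closure of a countable set $A\sbst\BX$ is an
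$\cF$-limit of elements of $A$.
\end{thm}

All of our examples use the following standard observation (cf.\ \cite{GM,BSZ}).
Say that $X\sbst\PN$ is \emph{tall} if all finite unions of its members are coinfinite, and each
infinite subset of $\N$ has infinite intersection with some member of $X$.

\begin{lem}\label{tall}
If $X$ is tall, then $\CX$, and hence $\BX$, is not countably Fr\'echet--Urysohn.
\end{lem}
\begin{proof}
The zero function is in the closure of the continuous functions $f_m(x)=\chi_x(m)+2^{-m}$.
If $f_{m_j}\to0$, then $\{m_j : j\in\N\}$ is infinite and almost disjoint from all members of $X$.
\end{proof}

We construct $X$ along a decreasing chain of Polish spaces. This is a variant of the method of
Todor\v{c}evi\'c \cite{GM} and Brendle \cite{Br}, who use trees of perfect sets.
Call a nonempty set $P\sbst\PN$, with a Polish topology finer than the usual one, \emph{rich} if
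$\bigcup O$ is cofinite in $\N$ for each nonempty open $O\sbst P$. Write $P'\preceq P$ if $P'$ is a
dense subset of $P$, carrying a topology at least as fine as the one inherited from $P$.
This relation is transitive.

\begin{lem}\label{limit}
Let $\lambda$ be a countable limit ordinal, and $P_\alpha$, $\alpha<\lambda$, be a
$\preceq$-decreasing sequence of rich spaces. There is a rich $P$ with $P\preceq P_\alpha$ for all
$\alpha$.
\end{lem}
\begin{proof}
We may assume that $\lambda=\omega$. Let $P=\bigcap_nP_n$, with the topology generated by those of
the spaces $P_n$. It is homeomorphic to the diagonal of $\prod_nP_n$, which is closed, so it is
Polish. It is dense in each $P_k$, by the Mittag-Leffler argument: Given a nonempty open
$O_k\sbst P_k$, choose for $n\ge k$ nonempty open sets $O_{n+1}\sbst P_{n+1}$ whose closure in
$P_n$ is contained in $O_n$, and whose diameters in fixed complete metrics of $P_k,\dots,P_n$ are
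below $2^{-n}$. Points chosen from these sets converge, in all spaces $P_n$, to one point of
$P\cap O_k$. Finally, if $O\sbst P_k$ is nonempty and open, then for almost all $m$ the open set
$\{x\in O : m\in x\}$ is nonempty, and so meets $P$. Thus, $P$ is rich.
\end{proof}

\begin{lem}\label{succ}
Let $P$ be rich, $C\sbst\PN$ be countable, and $(U_d)_{d\in D}$ be a graded cover of $P\cup C$ by
Borel subsets of $\PN$. There are a rich $P'\preceq P$ and indices $d_t$ with $\ell(d_t)\ge t$,
such that $\{t : x\in U_{d_t}\}\in\cE$ for all $x\in P'\cup C$.
\end{lem}
\begin{proof}
Dense $G_\delta$ subspaces of $P$ are rich. Passing to one, we may assume that all sets $U_d\cap P$
are clopen in $P$. Fix a metric $\rho$ for $P$, a dense set $\{p_t : t\in\N\}\sbst P$, and finite
sets $C_t$ increasing to $C$. We choose $d_t$, finite sets $S_0\sbst S_1\sbst\cdots$ in $P$, and
numbers $m_0<m_1<\cdots$, starting with $S_0=\emptyset$ and $m_0=0$. For $x\in P$, let $W_t(x)$ be
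the open set
$$\{y\in P : \rho(x,y)<2^{-t},\text{ and }(y\in U_{d_s}\Leftrightarrow x\in U_{d_s})
\text{ for all }s<t\}.$$

At stage $t\in J_n$, choose $d_t$ with $\ell(d_t)\ge t$ and $S_t\cup C_t\sbst U_{d_t}$.
By richness, there is $m_{t+1}>m_t$ such that $[m_{t+1},\infty)\sbst\bigcup W_{t+1}(x)$ for all
$x\in S_t$. For each $x\in S_{\min J_n}$ and each $m\in[m_t,m_{t+1})\cap\bigcup W_t(x)$, choose
$y(x,m)\in W_t(x)$ with $m\in y(x,m)$. Form $S_{t+1}$ by adding these points and $p_t$ to $S_t$.

Let $S=\bigcup_tS_t$. Each point of $S\cup C$ is in almost all $U_{d_t}$. For $x\in S$, the point
$y(x,m)$ is defined for almost all $m$, and $\lim_my(x,m)=x$. Consider the closed sets
$$L_r=\{x\in P : (\forall n\ge r)\ |\{t\in J_n : x\notin U_{d_t}\}|\le1\}\qquad(r\ge1).$$
Suppose that $y=y(x,m)$ was chosen at stage $t\in J_n$. For $s<\min J_n$, $y$ is in $U_{d_s}$ if and
only if $x$ is. For $s\ge\min J_n$ with $s\neq t$, $y$ is in $U_{d_s}$: If $s<t$, this is because
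$x\in S_{\min J_n}\sbst U_{d_s}$, and if $s>t$, because $y\in S_s$. Therefore, $x\in L_r$ implies
$y\in L_r$.

It follows that the closure $K_r$ of $S\cap L_r$ in $P$ is rich or empty. The sets $K_r\sbst L_r$
increase, and their union contains the dense set $S$. Put $K_0=\emptyset$, and let $P'$ be the
topological sum of the spaces $K_r\sm K_{r-1}$, each of which is open in $K_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wild}]
Enumerate, in type $\omega_1$, the infinite sets $c_\alpha\sbst\N$, and the families
$(U_d)_{d\in\N}$ of Borel subsets of $\PN$ with level functions. We choose a $\preceq$-decreasing
sequence of rich spaces $P_\alpha$, and countably many points of $X$ at each stage. Begin with the
compact rich space
$$P_0=\{x\sbst\N : (\forall n)\ |x\cap J_n|\le1\},$$
and use Lemma \ref{limit} at limit stages.

At stage $\alpha$, the points having infinite intersection with $c_\alpha$ form a dense $G_\delta$
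subset of $P_\alpha$. Put one of them in $X$, and let $C$ be the set of points chosen so far.
If the $\alpha$th family is not a graded cover of $P_\alpha\cup C$, add to $X$ a finite subset of
$P_\alpha\cup C$ witnessing this, and let $P_{\alpha+1}=P_\alpha$. Otherwise, let $P_{\alpha+1}$ be
given by Lemma \ref{succ}; in this case, we will have $X\sbst P_{\alpha+1}\cup C$.

The set $X\sbst P_0$ is tall, so Lemma \ref{tall} applies. Let $A\sbst\BX$ be countable, and
$f\in\cl{A}$. The associated graded cover is, up to reindexing, the trace on $X$ of some enumerated
family, and at its stage the second case occurred. The resulting indices $d_t=(g_t,n_t)$ show that
$f$ is the $\cE$-limit of the functions $g_t$. If $\cF$ is Borel and not tame, take $\psi$ such that
the image of $\cF$ under $\psi$ contains $\cE$. Then $f$ is the $\cF$-limit of the functions
$g_{\psi(i)}$.
\end{proof}

Theorems \ref{main} and \ref{wild} together give a complete classification.

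\begin{cor}[CH]
For a class $\mathfrak{F}$ of Borel filters, the following are equivalent:
\begin{enumerate}
\item For every $X$, if each point in the closure of each countable $A\sbst\BX$ is a limit of
elements of $A$ along a member of $\mathfrak{F}$, then $\BX$ is countably Fr\'echet--Urysohn.
\item All members of $\mathfrak{F}$ are tame.\qed
\end{enumerate}
\end{cor}

\section{Arbitrary tame filters (the Pytkeev property)}\label{sec:pyt}

A space has the \emph{Pytkeev property} if, whenever $f\in\cl{A}\sm A$, there are countably many
infinite subsets of $A$ such that each neighborhood of $f$ contains one of them.
Sakai asked whether this implies the Fr\'echet--Urysohn property for $\CX$, and consistent
counterexamples were given in \cite{BSZ}. Theorems \ref{OTthm} and \ref{main} might suggest a
positive answer for Borel functions. The answer is negative there too.

\begin{thm}[CH]\label{pyt}
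There is $X\sbst\R$ such that $\BX$ is not countably Fr\'echet--Urysohn, but for each countable
$A\sbst\BX$ and each $f\in\cl{A}$, the trace on $A$ of the neighborhood filter of $f$ is tame.
In particular, all countable subspaces of $\BX$ have the Pytkeev property.
\end{thm}
\begin{proof}
We add a genericity requirement to a construction of Miller \cite{Mi}.
By CH, there is an uncountable set of reals $Y$ satisfying $\mathsf{S}_1(\Omega,\Gamma)$ for
countable Borel covers \cite{Br,CBC}. Then $\operatorname{B}(Y)$ is countably Fr\'echet--Urysohn
\cite[Section 2]{OT}, so $Y$ and its Borel images satisfy the conclusion of Proposition \ref{gamma}.
We may assume that $Y$ is contained in a perfect independent family in $\PN$.
Write $y^1=y$ and $y^0=\N\sm y$. For a partial function $s\colon Y\to\{0,1\}$, let
$X(s)=\{y^{s(y)} : y\in\dom(s)\}$.

Use the enumerations from the proof of Theorem \ref{wild}. We build $s$ as an increasing union of
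countable functions. At stage $\alpha$, first add a new point $y$ to the domain, with a value such
that $y^{s(y)}\cap c_\alpha$ is infinite. Let $s_\alpha$ be the function obtained. Next, if
$s_\alpha$ has an extension $u$ by finitely many points such that the $\alpha$th family is not a
graded cover of $X(u)$, pass to this extension. Let $X=X(s)$. By independence, $X$ is tall.

Suppose that the $\alpha$th family is a graded cover of $X$. Then it is a graded cover of $X(u)$
for every total $u\supseteq s_\alpha$. For continuous $v\colon\PN\to\{0,1\}$, let $u_v$ agree with
$s_\alpha$ on its domain, and with $v$ on the rest of $Y$. The set $X(u_v)$ is a Borel image of
$Y$, so there is a sequence $(d^v_j)_j$ as in Proposition \ref{gamma} for $X(u_v)$. There are only
countably many functions $v$, and each finite subset of $X$ is contained in some $X(u_v)$. Taking
all tails of these sequences, we obtain:
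\begin{itemize}
\item[$(*)$] For each graded cover of $X$, there are sets $D_0,D_1,\ldots\sbst D$, on each of which
$\ell$ is unbounded, such that for all finite $E\sbst X$ and all $m$, there is $k$ with
$E\sbst U_d$ and $\ell(d)\ge m$ for all $d\in D_k$.
\end{itemize}

Let $f\in\cl{A}$, and let $\varphi\colon A\to\N$ escape along the trace of the neighborhood filter
of $f$. The associated cover $(U_{g,n})$ remains graded if we redefine its levels by
$\ell(g,n)=\min\{n,\varphi(g)\}$. Apply $(*)$. The sets $A_k=\{g : (\exists n)\ (g,n)\in D_k\}$ have
infinite images under $\varphi$, and each neighborhood of $f$ contains one of them. This proves
tameness. For the Pytkeev property, take $\varphi$ injective.
\end{proof}

\section{Continuous functions (the Orenshtein--Tsaban Conjecture)}\label{sec:cont}

We recall the terminology of \cite{GN,OT}. An open cover $\cU$ of $X$, with $X\notin\cU$, is an
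\emph{$\omega$-cover} if each finite subset of $X$ lies in one of its members. It is a
\emph{$\gamma$-cover} if it is infinite and each point is in almost all of its members.
It is an \emph{$\mathrm{L}$-cover} if $X$ belongs to the closure of $\cU$ under the operation
$\liminf_nB_n=\bigcup_m\bigcap_{n\ge m}B_n$. Every $\mathrm{L}$-cover is an $\omega$-cover.
Consider the following properties.
\begin{description}
\item[$\OG$] Each $\omega$-cover has a $\gamma$-subcover ($X$ is a \emph{$\gamma$-set}).
\smallskip
\item[$\OL$] Each $\omega$-cover is an $\mathrm{L}$-cover ($X$ is a \emph{$\delta$-set}).
\smallskip
\item[$\LG$] Each $\mathrm{L}$-cover has a $\gamma$-subcover.
\smallskip
\item[$\sgg$] From each sequence of $\gamma$-covers, one can select one member of each, so as to
form a $\gamma$-cover.
\end{description}
For Tychonoff $X$, the first says that $\CX$ is Fr\'echet--Urysohn \cite{GN}, and the second
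that $\cl{A}\sbst\partlims(A)$ for all $A\sbst\CX$ \cite[Theorem 4.5]{OT}.

Orenshtein and Tsaban proved that a $\delta$-set satisfying $\sgg$ \emph{hereditarily} is a
$\gamma$-set \cite[Theorem 4.9]{OT}, and that $\LG$ implies $\sgg$. They conjectured that the latter
implication is strict, and asked whether $\LG$ is preserved by finite unions
\cite[Conjecture 5.3, Problem 5.4]{OT}. To our knowledge, both questions have remained open.
Under $\fp=\fc$, Bardyla, \v{S}upina, and Zdomskyy \cite{BSZ} constructed a $\delta$-set that is not
a $\gamma$-set. We obtain a stronger example from the same hypothesis.

\begin{thm}[$\fp=\fc$]\label{union}
There are $\gamma$-sets $Z_0,Z_1,Z_2,\ldots\sbst\R$ such that
$$Z:=Z_0\cup Z_1=\bigcup_kZ_k=\liminf_kZ_k$$
is not a $\gamma$-set. Consequently, $Z$ is a $\delta$-set, all finite powers of $Z$ satisfy
$\sgg$, and $Z$ does not satisfy $\LG$.
\end{thm}

\begin{proof}
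We work in $\PN$. The construction develops the Galvin--Miller method \cite{GM}: Sets will be
constant on prescribed blocks, in addition to omitting prescribed parts of intervals.

A set \emph{splits} a block if it meets both the block and its complement within the block, that
is, it contains some but not all of the block's elements. It \emph{respects} a partition of $\N$
into finite blocks if it splits only finitely many of them. A number $n$ is a \emph{cut} of the
partition if $[0,n)$ is a union of blocks.

We construct subsets of $\N$, called \emph{generators}, each labeled by a \emph{color} in $\N$, and
partitions $\cP_\alpha$, $\alpha<\fc$, of $\N$ into finite blocks. We maintain the following.
\begin{enumerate}
\item[(a)] Generators of different colors are almost disjoint.
\item[(b)] Every generator respects every $\cP_\alpha$.
\item[(c)] Any finitely many of the partitions have infinitely many common cuts.
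\end{enumerate}
Begin with a partition of $\N$ into infinite generators $g_0,g_1,\dots$, where $g_i$ has color $i$.
At each stage we add one partition and at most three generators.

Let $\fA$ be the algebra generated by the finite sets and all generators. For a set $F$ of colors,
let $\fA[F]$ consist of those $x\in\fA$ that are almost contained in a finite union of generators
with colors outside $F$. Our sets will be
$$Z_k=\fA[\{0,k\}]\cup\fA[\{1,k\}].$$
Define $Z_k^\alpha\sbst Z_k$ in the same way, using only the generators introduced before stage
$\alpha$.

Enumerate, in type $\fc$, all triples $(k,\cU,c)$, where $k\in\N$, $\cU$ is a countable family of
open subsets of $\PN$, and $c\sbst\N$ is infinite. Consider stage $\alpha$, with triple
$(k,\cU,c)$. If some finite subset of $Z_k^\alpha$ lies in no member of $\cU$, replace $\cU$ by
$\{\PN\}$.

A \emph{configuration} consists of an interval $I=[m,n)$, a partition $\cQ$ of $I$, a set
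$U\in\cU$, and pairwise disjoint unions of $\cQ$-blocks $z^i$, $i\in\{0,1,k\}$, such that:
\begin{enumerate}
\item[(i)] If $x\sbst\N$ splits no block of $\cQ$, and $x\cap(z^e\cup z^k)=\emptyset$ for some
$e\in\{0,1\}$, then $x\in U$.
\item[(ii)] If $c$ is almost disjoint from all earlier generators, then $c\cap z^k\neq\emptyset$.
\end{enumerate}
There are only countably many configurations. For a finite set $E$ of earlier generators, a finite
$B\sbst\alpha$, and $r\in\N$, let $C(E,B,r)$ be the set of configurations with $m\ge r$ such that:
\begin{enumerate}
\item[(iii)] For $\beta\in B$, $m$ and $n$ are cuts of $\cP_\beta$, and each $z^i$ is a union of
$\cP_\beta$-blocks.
\item[(iv)] Each $g\in E$ splits no block of $\cQ$, and is disjoint from $z^i$ unless $g$ has color
$i$.
\end{enumerate}

\begin{lem}
The set $C(E,B,r)$ is nonempty.
\end{lem}
\begin{proof}
Let $G_i$ be the smallest set that contains all members of $E$ of color $i$, and is a union of
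$\cP_\beta$-blocks for each $\beta\in B$. By (b) and (c), it differs from the union of these
generators by a finite set. Thus, the sets $G_i$ are pairwise almost disjoint, and almost all of
them are empty. Define pairwise disjoint sets
$$H^k=\N\sm\bigcup_{l\neq k}G_l,\qquad H^i=G_i\sm\bigcup_{l\neq i}G_l\quad(i\in\{0,1\}\sm\{k\}).$$
For $e\in\{0,1\}$, the complement of $H^e\cup H^k$ is almost contained in
$\bigcup_{l\notin\{e,k\}}G_l$.

Take a common cut $m\ge r$ of the partitions $\cP_\beta$, $\beta\in B$. Let $\fB$ be the finite
algebra generated by $E$, the sets $G_i$, and the singletons below $m$. Let $S$ be the set of all
$y\in\fB$ such that $y\sm[0,m)$ is disjoint from $H^e\cup H^k$ for some $e\in\{0,1\}$. Then
$S$ is a finite subset of $Z_k^\alpha$, so some $U\in\cU$ contains $S$. Take a common cut $n>m$ so
large that $U$ contains every set agreeing below $n$ with a member of $S$. If $c$ is almost disjoint
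from all earlier generators, then $c$ is almost contained in $H^k$, and we also require that
$c\cap H^k\cap[m,n)\neq\emptyset$.

Let $I=[m,n)$ and $z^i=H^i\cap I$, and let $\cQ$ consist of the nonempty traces on $I$ of the atoms
of $\fB$. Conditions (ii)--(iv) hold by construction. For $x$ as in (i), let $y$ be the union of
$x\cap[0,m)$ and the atoms of $\fB$ meeting $x\cap I$. These atoms are disjoint from $[0,m)$ and
from $H^e\cup H^k$. Thus, $y\in S$ and $y$ agrees with $x$ below $n$. Hence $x\in U$.
\end{proof}

The sets $C(E,B,r)$ form a downward directed family of fewer than $\fp$ sets, and each of them is
infinite since $r$ may be increased. Hence there is a sequence of configurations
$(I_j,\cQ_j,U_j,(z^i_j)_i)$, almost all of which belong to each $C(E,B,r)$. Passing to a
subsequence, assume that $\max I_j<\min I_{j+1}$. For $i\in\{0,1,k\}$, introduce the generator
$$z^i_\alpha=\bigcup_jz^i_j,$$
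with color $i$. Let $\cP_\alpha$ consist of the blocks of all $\cQ_j$, and the remaining singletons.

The new generators are pairwise disjoint and respect $\cP_\alpha$. By (iv), they satisfy (a), and
earlier generators respect $\cP_\alpha$. By (iii), the new generators respect the earlier
partitions. The endpoints of the intervals $I_j$ witness (c). This completes the construction.

\smallskip
\emph{Each $Z_k$ is a $\gamma$-set.}
An open $\omega$-cover of $Z_k$ has a countable $\omega$-subcover, which is the trace of a countable
family $\cU$ of open subsets of $\PN$. Take a stage $\alpha$ dealing with $k$ and $\cU$. As
$Z_k^\alpha\sbst Z_k$, the family $\cU$ was not replaced. Let $x\in\fA[\{e,k\}]$, where
$e\in\{0,1\}$. By (b), $x$ respects $\cP_\alpha$. By (a), $x$ is almost disjoint from
$z^e_\alpha\cup z^k_\alpha$. By (i), $x\in U_j$ for almost all $j$.

\smallskip
\emph{$Z$ is not a $\gamma$-set.}
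We have $Z=\fA[\{0\}]\cup\fA[\{1\}]\supseteq Z_k$ for all $k$. Each member of $Z$ is almost covered
by generators of finitely many colors. Thus, it lies in almost all $Z_k$, and is almost disjoint
from almost all $g_i$. This gives the displayed equalities, and shows that finite unions of members
of $Z$ are coinfinite. All generators belong to $Z$, and by (ii), each infinite $c$ has infinite
intersection with some generator. So $Z$ is tall, and Lemma \ref{tall} applies.

\smallskip
\emph{The consequences.}
Given an $\omega$-cover of $Z$, choose for each $k$ members $U^k_j$ with
$Z_k\sbst\liminf_jU^k_j$. Then $Z=\liminf_k\liminf_jU^k_j$, so $Z$ is a $\delta$-set. As it is not a
$\gamma$-set, it fails $\LG$. Finally, $Z^n=\bigcup_k(Z_k)^n$. Finite powers of $\gamma$-sets are
$\gamma$-sets \cite{JMSS}, $\gamma$-sets satisfy $\sgg$, and $\sgg$ is preserved by countable unions
(see \cite[Section 5]{OT}).
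\end{proof}

In particular, the word ``hereditarily'' cannot be removed from \cite[Theorem 4.9]{OT}, even if
$\sgg$ is assumed for all finite powers.

\begin{cor}
For sets of reals, each of the following statements is independent of ZFC:
\begin{enumerate}
\item $\LG$ is strictly stronger than $\sgg$.
\item $\LG$ is preserved by finite unions.
\end{enumerate}
\end{cor}
\begin{proof}
All $\gamma$-sets satisfy $\LG$. By Theorem \ref{union}, $\fp=\fc$ implies that (1) holds and (2)
fails. Miller and Tsaban \cite{MT} proved that in Laver's model, all sets of reals satisfying $\sgg$
have cardinality smaller than $\fb$. Sets of such cardinality satisfy $\LG$
\cite[Proposition 5.9]{OT}. In that model, therefore, both properties are equivalent to having
cardinality smaller than $\fb$, so (1) fails and (2) holds.
\end{proof}

Some hypothesis beyond ZFC is thus needed in Theorem \ref{union}. We have not determined how weak it
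can be.

\begin{prob}
Does the conclusion of Theorem \ref{union} follow from $\fp=\fb$?
\end{prob}

\end{document}
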